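\documentclass[reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\un}{\mathds{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title{A short route to groupoid models for boundary quotients of C$^*$-algebras of left cancellative monoids}
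\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schwartz gave conditions on a left cancellative monoid $S$ under which the boundary quotient of $C_r^*(S)$ is the reduced C$^*$-algebra of a boundary groupoid, and constructed a monoid $R$ which meets these conditions without being C$^*$-regular. We give short proofs of both results. Our treatment of $R$ rests on one identity for the map that deletes the first letter of a word, and needs no classification of constructible ideals or characters. It also shows that the boundary groupoid of $R$ is Hausdorff and that the whole groupoid of $R$ is Borel amenable.
\end{abstract}

\maketitle

\section*{Introduction}

The boundary quotient of a semigroup C$^*$-algebra generalizes the passage from the Toeplitz--Cuntz algebras to the Cuntz algebras. Its description by foundation sets goes back to Sims and Yeend~\cite{SY}, and was developed for right LCM monoids in \cite{Star} and for submonoids of groups in \cite{LS}. For an arbitrary left cancellative monoid $S$, Schwartz \cite{Sch} defined a boundary quotient $C_r^*(S)/I$ and asked for a groupoid model. There are two candidates, the boundary reductions $\partial\HH$ of the groupoid $\HH=\G_P(S)$, which comes from Paterson's construction \cite{Pat}, and of Spielberg's groupoid $\HH=\G(S)$ \cite{Sp}. For each of them there is a commutative diagram of surjections
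\[
\xymatrix{
C^*_r(\HH)\ar[d] \ar[r]^{\rho} & C^*_r(S) \ar[d]\\
C^*_e(\partial\HH) \ar[r]^{\Phi} & C_r^*(S)/I,
}
\]
where the subscript $e$ refers to a possibly exotic norm.

Two main results are proved in \cite{Sch}. The first \cite[Theorems~2.12 and~2.23]{Sch} says that $\Phi$ is an isomorphism if the exotic norm is the reduced one and $S$ satisfies a regularity condition on the boundary. The second \cite[Theorem~3.1]{Sch} provides a monoid $R$ to which this criterion applies although $\rho$ is not injective. The second result takes most of the work. Its proof goes through a list of the constructible ideals of $R$, a case analysis in the inverse hull, a classification of the boundary characters, a separate construction of means on each of three invariant sets, and a combinatorial argument for their measurability.

The purpose of this paper is to prove both results without these steps. Deleting the first letter of a word in normal form defines a shift on the unit space of $\G_P(R)$. We show that the shifts of the source and range of any arrow eventually agree, up to a time lag and an action of $\Z^2$ (Lemma~\ref{lem:shift}). This property is stable under products and inverses, so it only has to be checked for the generators of $R$, where it can be read off from the relations. It gives amenability, by averaging over cubes in $\Z\times\Z^2$. It also shows that $\G_P(R)$ fails to be Hausdorff only away from the boundary, which gives the regularity condition. Since the boundary groupoid turns out to be Hausdorff, we do not need the weak containment theorem for non-Hausdorff groupoids from \cite{BGHL} which is used in \cite{Sch}.

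Several ingredients come from earlier work. Our proof of the first result is a condensed form of Schwartz's. It treats the two groupoids together, and replaces the weak containment criterion of \cite{KhSk} and \cite[Proposition~1.4]{NS} by the one comparison of vector states that is needed here. The monoid $R$, and up to conjugation the element of $\ker\rho$ that we use, are from \cite{Sch}, which builds on an example in \cite{NS}. Averages over initial segments of words and over shifts of indices both occur in \cite{Sch}, on different parts of the boundary. The normal form is obtained by van der Waerden's trick \cite{vdW}, and Lemma~\ref{lem:shift} is modelled on the description of the Cuntz groupoid and its generalizations by tail equivalence with lag \cite{R80,Dea}.

Section~\ref{sec:prelim} fixes notation and states the two general results on groupoid C$^*$-algebras that we use. The criterion is proved in Section~\ref{sec:models}, and the monoid $R$ is treated in Section~\ref{sec:example}. No result of \cite{Sch} is assumed.

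\section{Preliminaries on Monoids and their Groupoids}\label{sec:prelim}

\subsection{Constructible Ideals and the Boundary}
Fix a left cancellative monoid $S$, with identity $e$. We identify $s\in S$ with left multiplication by $s$, and write $I_\ell(S)$ for the inverse semigroup of partial bijections of $S$ that these maps generate. For $h\in I_\ell(S)$ and $B\subseteq S$ put
\[
hB=h(B\cap\dom h),\qquad \Fix(h)=\{s\in\dom h\mid hs=s\}.
\]
We have $h(st)=(hs)t$ for $s\in\dom h$ and $t\in S$, so $\dom h$ and $\Fix(h)$ are right ideals. The domains $\dom h$ are the \textbf{constructible ideals}, and they form a family $\J$ closed under intersection. Let $\bar\J$ consist of the sets $X\setminus\bigcup_{i=1}^mX_i$ with $m\geq0$ and $X,X_i\in\J$. The finite unions of such sets form a Boolean algebra $\B$. Both $\J$ and $\B$ are stable under $B\mapsto hB$.

Let $\lambda_h$ be the partial isometry of $\ell^2(S)$ which sends $\delta_s$ to $\delta_{hs}$ for $s\in\dom h$, and to $0$ otherwise. The closed span of these operators is $C_r^*(S)$. It contains the projection $\un_B$ onto $\ell^2(B)$ for every $B\in\B$.

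Call $B\in\B$ \textbf{thin} if it contains no nonempty constructible ideal. Thus constructible ideals $X_1,\dots,X_m\subseteq X$ form a foundation set for $X\in\J$, in the terminology of \cite{Sch}, exactly when $X\setminus\bigcup_iX_i$ is thin. The \textbf{boundary quotient} is $C_r^*(S)/I$, where $I$ is the closed ideal generated by the $\un_B$ with $B\in\bar\J$ thin.

For $s\in S$ let $\chi_s(X)$ be $1$ if $s\in X$ and $0$ otherwise, and let $\Omega$ be the closure of $\{\chi_s\mid s\in S\}$ in $\{0,1\}^\J$. We refer to its points as characters. Being a limit of the $\chi_s$, a character extends uniquely to a Boolean homomorphism $\B\to\{0,1\}$. The sets
\[
\widehat B=\{\chi\in\Omega\mid\chi(B)=1\}\qquad(B\in\B)
\]
are clopen, and those with $B\in\bar\J$ form a basis. The \textbf{boundary} $\partial\Omega$ is the closure in $\{0,1\}^\J$ of the set of maximal filters of nonempty constructible ideals. The next lemma is a form of Exel's description of tight characters \cite{Ex}; compare \cite[Propositions~2.3 and~2.17]{Sch}.

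\begin{lemma}\label{lem:thin}
We have $\partial\Omega\subseteq\Omega$, and a set $B\in\B$ is thin if and only if $\widehat B\cap\partial\Omega=\emptyset$.
\end{lemma}

\begin{proof}
Suppose a maximal filter contains $X$ but none of $X_1,\dots,X_m$. By maximality each $X_i$ is disjoint from a member of the filter, so $X\setminus\bigcup_iX_i$ contains a member of the filter. This set is therefore nonempty, which shows that the filter lies in $\Omega$. It is also not thin, which shows that the filter is not in $\widehat B$ for any thin $B$. Since $\widehat B$ is open, it then misses $\partial\Omega$. Conversely, a nonempty constructible ideal inside $B$ belongs to a maximal filter, and this filter lies in $\widehat B$.
\end{proof}

\subsection{The Two Groupoids}
An element $h\in I_\ell(S)$ acts on the characters $\chi$ with $\chi(\dom h)=1$ by $(h\chi)(B)=\chi(h^{-1}B)$. Let $\E$ be $\J$ or $\bar\J$. Two such pairs $(h,\chi)$ and $(h',\chi)$ define the same germ $[h,\chi]$ if $h$ and $h'$ agree on some $Y\in\E$ with $\chi(Y)=1$. The germs form a groupoid
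\[
\HH=\begin{cases}\G_P(S)&\text{if }\E=\J,\\ \G(S)&\text{if }\E=\bar\J,\end{cases}
\]
with unit space $\Omega$. The germ $[h,\chi]$ has source $\chi$ and range $h\chi$, and $[h',h\chi][h,\chi]=[h'h,\chi]$. The sets
\[
D(h,B)=\{[h,\chi]\mid\chi\in\widehat B\}\qquad(B\in\B,\ B\subseteq\dom h)
\]
are compact open bisections and form a basis for an \'etale topology, which need not be Hausdorff. There is a canonical surjection $\G_P(S)\to\G(S)$. Elements of $I_\ell(S)$ take thin sets to thin sets, so $\partial\Omega$ is invariant by Lemma~\ref{lem:thin}. The reduction of $\HH$ to $\partial\Omega$ is denoted by $\partial\HH$.

By definition, $[h,\chi]$ is a unit if and only if $\Fix(h)$ contains some $Y\in\E$ with $\chi(Y)=1$. If $hs=s$, then $\Fix(h)$ contains $sS\in\J$. Hence $\chi_s\in D(h,B)$ if and only if $s\in B\cap\Fix(h)$. Since the $\chi_s$ are dense in $\Omega$, the closure $\overline\Omega$ of $\Omega$ in $\HH$ is described by
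\begin{equation}\label{eq:closure}
[h,\chi]\in\overline\Omega\iff\Fix(h)\text{ meets every }B\in\B\text{ with }\chi(B)=1.
\end{equation}
The source and range maps agree on $\overline\Omega$ by continuity. Moreover, $\overline\Omega$ is stable under conjugation: if $h$ fixes a point of $h'^{-1}B$, then $h'hh'^{-1}$ fixes a point of $B$.

\subsection{Groupoid C$^*$-algebras}
As usual, $C_c(\HH)$ is the span of the continuous compactly supported functions on open bisections, extended by zero. The regular representations $\rho_\chi$ on $\ell^2(\HH_\chi)$, where $\HH_\chi$ is the set of arrows with source $\chi$, define the completion $C_r^*(\HH)$. The characteristic functions $v_h$ of the sets $D(h,\dom h)$ span a dense $*$-subalgebra. We have $\rho_\chi(v_h)\delta_\chi=\delta_{[h,\chi]}$ whenever this germ is defined, so $\delta_\chi$ is a cyclic vector. The corresponding state is
\[
\langle\rho_\chi(\xi)\delta_\chi,\delta_\chi\rangle=\xi(\chi)\qquad(\xi\in C_c(\HH)).
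\]
If $e\in\dom h$, then $h$ is left multiplication by $he$. Hence $s\mapsto[s,\chi_e]$ identifies $S$ with $\HH_{\chi_e}$, and $\rho_{\chi_e}$ becomes a surjection
\[
\rho\colon C_r^*(\HH)\to C_r^*(S),\qquad\rho(v_h)=\lambda_h.
\]

Let $J=C_r^*(\HH\setminus\partial\HH)$ be the closed ideal of $C_r^*(\HH)$ generated by $C_0(\Omega\setminus\partial\Omega)$. By \cite[Remark~1.3]{NS} or \cite[Proposition~1.2]{CN}, restriction of functions identifies $C_r^*(\HH)/J$ with the completion $C_e^*(\partial\HH)$ of $C_c(\partial\HH)$ in a C$^*$-norm $\|\cdot\|_e$ lying between the reduced and full norms.

Finally, an \'etale groupoid $\G$ is \textbf{Borel amenable} \cite[Definition~2.1]{R15} if there are probability measures $\mu_n^x$ on $\G_x$, for $n\geq1$ and $x\in\G^{(0)}$, such that $x\mapsto\int\varphi\,d\mu_n^x$ is Borel for every bounded Borel function $\varphi$ on $\G$, and
\[
\|\mu_n^{r(g)}g-\mu_n^{s(g)}\|_1\to0\qquad\text{for all }g\in\G.
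\]
Here $\mu g$ is the image of $\mu$ under right multiplication by $g$.

\begin{theorem}[{\cite[Theorem~2.14]{R15}, \cite[Proposition~6.1.8]{AR}}]\label{thm:weak}
A second countable, locally compact, Hausdorff \'etale groupoid which is Borel amenable is topologically amenable, and its full and reduced norms coincide.
\end{theorem}

\section{Groupoid Models for the Boundary Quotient}\label{sec:models}

We continue to treat the two pairs $(\E,\HH)$ together. By Lemma~\ref{lem:thin}, the set $\Omega\setminus\partial\Omega$ is the union of the $\widehat B$ with $B\in\bar\J$ thin. The characteristic functions of these sets therefore generate $J$, and $\rho$ sends them to the generators $\un_B$ of $I$. Hence $\rho(J)=I$, and $\rho$ induces a surjection
\begin{equation}\label{eq:Phi}
\Phi\colon C_e^*(\partial\HH)\to C_r^*(S)/I,\qquad\ker\Phi=(J+\ker\rho)/J.
\end{equation}

\begin{definition}[{\cite[Definitions~2.8 and~2.21]{Sch}, \cite[Definition~2.11]{NS}}]\label{def:regular}
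Consider the following condition: whenever $B\in\bar\J$ and $h_1,\dots,h_n\in I_\ell(S)$ satisfy
\[
\emptyset\neq B\subseteq\Fix(h_1)\cup\dots\cup\Fix(h_n),
\]
there are $Y_1,\dots,Y_l\in\E$, $l\geq0$, each contained in some $\Fix(h_k)$, such that $B\setminus\bigcup_jY_j$ is thin. The monoid $S$ is \textbf{strongly C$^*$-regular on the boundary} if this holds for $\E=\J$, and \textbf{C$^*$-regular on the boundary} if it holds for $\E=\bar\J$. It is \textbf{C$^*$-regular} if the condition holds for $\E=\bar\J$ with ``empty'' in place of ``thin''.
\end{definition}

For $B=X\setminus\bigcup_iX_i$ it is also required in \cite{Sch} that $Y_j\subseteq X$. This makes no difference, as we can replace $Y_j$ by $Y_j\cap X$.

\begin{theorem}[{\cite[Theorems~2.12 and~2.23]{Sch}}]\label{thm:model}
Let $S$ be a left cancellative monoid. Assume either that $\HH=\G_P(S)$ and $S$ is strongly C$^*$-regular on the boundary, or that $\HH=\G(S)$ and $S$ is C$^*$-regular on the boundary. If $\|\cdot\|_e$ is the reduced norm on $C_c(\partial\HH)$, then $\Phi$ is an isomorphism $C_r^*(\partial\HH)\cong C_r^*(S)/I$.
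\end{theorem}

\begin{proof}
The assumption on the norm says that $J=\bigcap_{\chi\in\partial\Omega}\ker\rho_\chi$. By \eqref{eq:Phi} we must therefore show that $\ker\rho\subseteq\ker\rho_\chi$ for each $\chi\in\partial\Omega$. It is enough to prove that
\begin{equation}\label{eq:state}
|\xi(\chi)|\leq\|\rho(\xi)\|\qquad\text{for every finite sum }\xi=\sum_kc_kv_{h_k}.
\end{equation}
Indeed, by continuity the state defined by the cyclic vector $\delta_\chi$ then vanishes on the ideal $\ker\rho$, and hence so does $\rho_\chi$.

Let $K$ be the set of indices $k$ such that $\Fix(h_k)$ contains a set $Y\in\E$ with $\chi(Y)=1$. Intersecting these sets we get $B\in\E$ with $\chi(B)=1$ and $B\subseteq\Fix(h_k)$ for all $k\in K$; if $K$ is empty we take $B=S$. Suppose that $B\subseteq\bigcup_{k\notin K}\Fix(h_k)$, and let $Y_1,\dots,Y_l$ be given by Definition~\ref{def:regular}. Lemma~\ref{lem:thin} yields $\chi(B\setminus\bigcup_jY_j)=0$, so $\chi(Y_j)=1$ for some $j$. As $Y_j\subseteq\Fix(h_k)$ for some $k\notin K$, this contradicts the definition of $K$.

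Thus there is $s\in B$ which is fixed by $h_k$ exactly when $k\in K$. Then
\[
\xi(\chi)=\sum_{k\in K}c_k=\langle\rho(\xi)\delta_s,\delta_s\rangle,
\]
which proves \eqref{eq:state}.
\end{proof}

\section{A Monoid which is Regular Only on the Boundary}\label{sec:example}

Let $P=\{x_n,y_n\mid n\in\Z\}$. Following \cite{Sch}, let $R$ be the monoid generated by the letters $a,b,c,d,f$ and those of $P$, subject to the relations
\begin{equation}\label{eq:R}
\begin{aligned}
abx_n&=bx_n,&\qquad cbx_n&=bx_{n+1},&\qquad dbx_nt&=bx_nt,\\
aby_n&=by_{n+1},& cby_n&=by_n,& fby_nt&=by_nt,
\end{aligned}
\end{equation}
where $n\in\Z$ and $t$ is any letter. In this section we prove the following.

\begin{theorem}\label{thm:R}
The monoid $R$ is left cancellative and has the following properties.
\begin{enumerate}[(i)]
\item It is not C$^*$-regular, and $\rho\colon C_r^*(\G(R))\to C_r^*(R)$ is not injective.
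\item It is strongly C$^*$-regular on the boundary, $\G_P(R)=\G(R)$, and $\partial\G(R)$ is Hausdorff.
\item The groupoids $\G(R)$ and $\partial\G(R)$ are Borel amenable.
\item The maps $\Phi$ for $\G_P(R)$ and $\G(R)$ coincide and give an isomorphism $C_r^*(\partial\G(R))\cong C_r^*(R)/I$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~3.1]{Sch}, as well as the equality $\G_P(R)=\G(R)$ stated in the introduction of that paper.

\subsection{Normal Forms and Cancellation}
Call a word \textbf{normal} if no left-hand side in \eqref{eq:R} occurs in it as a block of consecutive letters. Let $Z$ be the set of normal words whose first letter is in $P$. Then
\[
Z=P\sqcup Z_x\sqcup Z_y,
\]
where $Z_x$ consists of the normal words of length at least two that begin with some $x_n$, and $Z_y$ is defined likewise. For $\nu=(i,j)\in\Z^2$ let $\theta_\nu\colon Z\to Z$ replace a first letter $x_n$ by $x_{n+i}$ and a first letter $y_n$ by $y_{n+j}$. This is an action of $\Z^2$ which preserves $P$, $Z_x$ and $Z_y$. Put
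\[
\begin{array}{c|cccc}
t&a&c&d&f\\ \hline
A_t&Z&Z&Z_x&Z_y\\
\nu_t&(0,1)&(1,0)&(0,0)&(0,0)
\end{array}
\]
and let $A_t=\emptyset$ for $t\in P\cup\{b\}$. If $w$ is normal, then $tw$ fails to be normal exactly when $w\in bA_t$. We can therefore define a map $L_t$ on the set of normal words by
\begin{equation}\label{eq:L}
L_tw=\begin{cases}b\,\theta_{\nu_t}(z)&\text{if }w=bz\text{ with }z\in A_t,\\ tw&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:normal}
Each element of $R$ is represented by a unique normal word, and left multiplication by a letter $t$ is given by $L_t$. The monoid $R$ is left cancellative.
\end{lemma}

\begin{proof}
The words $L_tw$ and $tw$ represent the same element, so normal representatives exist by induction on length. For $p\in P$ we have $L_bL_pw=bpw$, and no word of the form $L_tw$ is empty. With this, \eqref{eq:L} shows that the maps $L_t$ satisfy the relations \eqref{eq:R}. Hence $R$ acts on the normal words. The element represented by a normal word $w$ sends the empty word to $w$, which proves uniqueness. Finally, $L_t$ permutes $bA_t$ and prefixes $t$ to all other words. As $A_b=\emptyset$, these two parts have disjoint images, so $L_t$ is injective.
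\end{proof}

From now on we identify $R$ with the set of normal words. Let $C_t$ be the set of those beginning with the letter $t$. By \eqref{eq:L},
\begin{equation}\label{eq:C}
tR=C_t\sqcup bA_t,\qquad t^{-1}C_t=R\setminus bA_t,
\end{equation}
and on $C_t$ the map $t^{-1}$ deletes the first letter. In particular $bR=C_b$, so for $t\in\{a,c,d,f\}$ the partial bijection $b^{-1}tb$ is the restriction of $\theta_{\nu_t}$ to $A_t$. It follows that
\[
\theta_\nu\in I_\ell(R),\qquad Z,Z_x,Z_y\in\J,\qquad P,C_t\in\B
\]
for all $\nu\in\Z^2$ and all letters $t$.

The sets $C_t$ are disjoint, so a character takes the value $1$ on at most one of them. We call it \textbf{terminal} if it vanishes on all of them.

\subsection{Failure of Regularity}

\begin{lemma}\label{lem:twins}
If $\nu\neq0$ and $B\in\B$ is contained in $\Fix(\theta_\nu)$, then $B\cap P$ is finite.
\end{lemma}

\begin{proof}
The set $\Fix(\theta_\nu)$ either contains no $x_n$ or contains no $y_n$. So it suffices to show that every $B\in\B$ satisfies
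\[
x_n\in B\iff y_n\in B\qquad\text{for all but finitely many }n.
\]
The sets with this property form a Boolean algebra, so we may assume that $B=\dom h$, where $h$ is a product of $N$ letters and inverses of letters.

Call two normal words twins if they have the form $up$ and $uq$ with $p,q\in P$. Let $t$ be a letter different from $p$ and $q$. Each of the sets $bA_t$ and $C_t$ contains both twins or neither. By \eqref{eq:L} and \eqref{eq:C}, each of the maps $t$ and $t^{-1}$ is then either undefined on both words, or sends them to twins while changing the indices of their last letters by at most one.

Choose $M\geq0$ bounding the absolute values of the indices of the letters from $P$ that occur in $h$. If $|n|>M+N$, we can start from the twins $x_n,y_n$ and apply this observation to each factor of $h$ in turn. Hence $h$ is defined on both or on neither.
\end{proof}

\begin{corollary}\label{cor:nonunit}
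If $\chi$ is terminal, $\chi(P)=1$ and $\nu\neq0$, then $[\theta_\nu,\chi]$ is not a unit of $\G(R)$.
\end{corollary}

\begin{proof}
If $B\in\B$ is contained in $\Fix(\theta_\nu)$, then $B\cap P$ is covered by finitely many sets $C_p$. Hence $\chi(B)=\chi(B\cap P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}(i)]
We have $Z=\Fix(\theta_{(1,0)})\cup\Fix(\theta_{(0,1)})$. By Lemma~\ref{lem:twins}, finitely many members of $\bar\J$, each contained in one of these two sets, cannot cover $P\subseteq Z$. So $R$ is not C$^*$-regular. Next, consider
\[
\xi=v_{\theta_{(0,0)}}-v_{\theta_{(1,0)}}-v_{\theta_{(0,1)}}+v_{\theta_{(1,1)}}\in C_c(\G(R)).
\]
For each $z\in Z$ the word $\theta_{(i,j)}(z)$ depends on only one of $i$ and $j$, so $\rho(\xi)=0$. On the other hand, a cluster point $\chi$ of the sequence $(\chi_{x_n})_{n\geq1}$ is terminal and satisfies $\chi(P)=1$. Corollary~\ref{cor:nonunit} gives $\xi(\chi)=1$, so $\xi\neq0$.
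\end{proof}

\subsection{The Shift}
We now work in $\G_P(R)$. For $\chi\in\Omega$ define an arrow with source $\chi$ by
\[
\sigma(\chi)=\begin{cases}[t^{-1},\chi]&\text{if }\chi(C_t)=1,\\ \chi&\text{if }\chi\text{ is terminal.}\end{cases}
\]
Let $T\chi$ be its range, and for $m\geq1$ put
\[
\sigma_m(\chi)=\sigma(T^{m-1}\chi)\cdots\sigma(T\chi)\sigma(\chi).
\]
Let $F$ be the closed set of terminal characters $\chi$ with $\chi(Z)=1$. The set $Z$ is the union of the $C_p$, $p\in P$, and these are permuted by $\theta_\nu$. Hence $\theta_\nu F=F$, and $\Z^2$ acts on the set $\G_P(R)$ by
\[
\nu\cdot g=\begin{cases}[\theta_\nu,r(g)]\,g&\text{if }r(g)\in F,\\ g&\text{otherwise.}\end{cases}
\]
This action preserves sources and commutes with right multiplication.

\begin{lemma}\label{lem:shift}
For every $g\in\G_P(R)$ there is $(k,\nu)\in\Z\times\Z^2$ such that
\begin{equation}\label{eq:shift}
\sigma_{m+k}(r(g))\,g=\nu\cdot\sigma_m(s(g))\qquad\text{for all sufficiently large }m.
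\end{equation}
\end{lemma}

\begin{proof}
Let $\K$ be the set of arrows for which such a pair exists. If $(k,\nu)$ works for $g$, then $(-k,-\nu)$ works for $g^{-1}$. If also $(k',\nu')$ works for $g'$ and $s(g')=r(g)$, then for large $m$
\[
\sigma_{m+k+k'}(r(g'))\,g'g=\nu'\cdot\sigma_{m+k}(r(g))\,g=(\nu'+\nu)\cdot\sigma_m(s(g)).
\]
Thus $\K$ is a subgroupoid. Since the letters generate $I_\ell(R)$ as an inverse semigroup, it remains to show that $[t,\chi]\in\K$ for every letter $t$ and every $\chi\in\Omega$.

Suppose first that $\chi(bA_t)=0$. Then $(t\chi)(C_t)=1$ by \eqref{eq:C}, so $\sigma(t\chi)=[t,\chi]^{-1}$. Hence $\sigma_{m+1}(t\chi)[t,\chi]=\sigma_m(\chi)$, and $[t,\chi]\in\K$. In particular $\K$ contains all germs of $b$ and of the letters in $P$.

Next, $\K$ contains every germ $[\theta_\nu,\chi]$. Indeed, if $\chi\in F$, then $\chi$ and $\theta_\nu\chi$ are terminal and \eqref{eq:shift} holds for the pair $(0,\nu)$. Otherwise $\chi(C_p)=1$ for some $p\in P$. On the constructible ideal $C_p=pR$ the map $\theta_\nu$ agrees with $qp^{-1}$, where $q=\theta_\nu(p)\in P$, and the germs of $qp^{-1}$ lie in $\K$.

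Finally, suppose that $\chi(bA_t)=1$. On the constructible ideal $bA_t$ the map $t$ agrees with $b\theta_{\nu_t}b^{-1}$, so $[t,\chi]\in\K$ by the two preceding paragraphs.
\end{proof}

\subsection{Strong Regularity on the Boundary}

\begin{lemma}\label{lem:closure}
Every $g\in\overline\Omega\setminus\Omega$ in $\G_P(R)$ is conjugate to a germ $[\theta_\nu,\chi]$ with $\nu\neq0$, $\chi$ terminal and $\chi(P)=1$. In particular, $g\notin\partial\G_P(R)$.
\end{lemma}

\begin{proof}
Put $\chi=s(g)=r(g)$, and suppose first that no $T^i\chi$ is terminal. Let $t_i$ be the letter with $(T^{i-1}\chi)(C_{t_i})=1$, and put $u_0=e$ and $u_i=t_1\cdots t_i$. Then $\sigma_i(\chi)=[u_i^{-1},\chi]$, and $\Z^2$ fixes these arrows. So \eqref{eq:shift} gives $g=[u_{m+k}u_m^{-1},\chi]$ for some $m$ and $k$. The set
\[
B=\bigcap_{i=1}^{m+|k|}u_{i-1}C_{t_i}
\]
satisfies $\chi(B)=1$, and for $i\leq m+|k|$ the map $u_i^{-1}$ acts on it by deleting the first $i$ letters. By \eqref{eq:closure} there is $w\in B$ with $u_m^{-1}w=u_{m+k}^{-1}w$. Comparing lengths we get $k=0$, so $g$ is a unit, a contradiction.

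Hence some $T^m\chi$ is terminal, and after conjugating $g$ by $\sigma_m(\chi)$ we may assume that $\chi$ is terminal. Now \eqref{eq:shift} reads $g=\nu\cdot\chi$. As $g$ is not a unit, we have $\chi(Z)=1$, $\nu\neq0$ and $g=[\theta_\nu,\chi]$. If $\chi(Z_x)=1$, then by \eqref{eq:closure} the map $\theta_\nu$ fixes a point of $Z_x$. It then fixes every point of this constructible ideal, and $g$ is a unit. Thus $\chi(Z_x)=0$, and likewise $\chi(Z_y)=0$. We conclude that $\chi(P)=1$.

The set $P$ is thin, since $pb\notin P$ for all $p\in P$. So $\chi\notin\partial\Omega$ by Lemma~\ref{lem:thin}, and the last assertion follows from the invariance of $\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}(ii)]
Let $B\in\bar\J$ be contained in $\bigcup_{k=1}^n\Fix(h_k)$, and take $\chi\in\widehat B\cap\partial\Omega$. For some $k$, the set $\Fix(h_k)$ meets every $B'\in\B$ with $\chi(B')=1$. Otherwise we could choose sets $B_k$ disjoint from $\Fix(h_k)$ with $\chi(B_k)=1$, and $\chi$ would take the value $1$ on the empty set $B\cap\bigcap_kB_k$. For this $k$ we have $\chi(\dom h_k)=1$, and $[h_k,\chi]\in\overline\Omega$ by \eqref{eq:closure}. By Lemma~\ref{lem:closure} this germ is a unit, so $\Fix(h_k)$ contains some $Y\in\J$ with $\chi\in\widehat Y$. Finitely many such sets $\widehat Y_1,\dots,\widehat Y_l$ cover the compact set $\widehat B\cap\partial\Omega$, and then $B\setminus\bigcup_jY_j$ is thin by Lemma~\ref{lem:thin}. Thus $R$ is strongly C$^*$-regular on the boundary.

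Suppose $g\in\G_P(R)$ becomes a unit in $\G(R)$. Then so do all its conjugates, and $g\in\overline\Omega$ by \eqref{eq:closure}. Lemma~\ref{lem:closure} and Corollary~\ref{cor:nonunit} force $g$ to be a unit. So the surjection $\G_P(R)\to\G(R)$ is injective, and the two \'etale groupoids coincide.

Finally, Lemma~\ref{lem:closure} shows that the unit space of $\partial\G(R)$ is closed, which is equivalent to $\partial\G(R)$ being Hausdorff.
\end{proof}

\subsection{Amenability}

\begin{proof}[Proof of Theorem~\ref{thm:R}(iii) and (iv)]
Let $Q_n=\{n+1,\dots,2n\}^3\subseteq\Z\times\Z^2$. For $\chi\in\Omega$ define a probability measure on the arrows with source $\chi$ by
\[
\mu_n^\chi=\frac1{|Q_n|}\sum_{(m,\eta)\in Q_n}\delta_{\eta\cdot\sigma_m(\chi)}.
\]
The clopen sets $\widehat C_t$ and the closed set of terminal characters form a countable partition of $\Omega$, on each piece of which $\sigma$ is given by one element of $I_\ell(R)$. Iterating, and using that $F$ is closed, we get for each $(m,\eta)$ a countable Borel partition of $\Omega$ on each piece of which $\eta\cdot\sigma_m(\chi)=[h,\chi]$ with $h$ fixed. So $\chi\mapsto\eta\cdot\sigma_m(\chi)$ is Borel, and therefore so is $\chi\mapsto\int\varphi\,d\mu_n^\chi$ for every bounded Borel function $\varphi$.

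Let $g\in\G_P(R)$ and take $(k,\nu)$ from Lemma~\ref{lem:shift}. When $n$ is large we have
\[
\big(\eta\cdot\sigma_m(r(g))\big)g=(\eta+\nu)\cdot\sigma_{m-k}(s(g))\qquad\text{for all }(m,\eta)\in Q_n.
\]
Consequently
\[
\|\mu_n^{r(g)}g-\mu_n^{s(g)}\|_1\leq\frac{|(Q_n+(-k,\nu))\mathbin{\triangle}Q_n|}{|Q_n|}\longrightarrow0.
\]
Thus $\G_P(R)=\G(R)$ is Borel amenable, and the measures $\mu_n^\chi$ with $\chi\in\partial\Omega$ show the same for $\partial\G(R)$. This proves (iii).

The groupoid $\partial\G(R)$ is Hausdorff by (ii), and it is second countable because $I_\ell(R)$ is countable. By Theorem~\ref{thm:weak} its full and reduced norms agree, so $\|\cdot\|_e$ is the reduced norm. The two maps $\Phi$ coincide because $\G_P(R)=\G(R)$, and they are isomorphisms by (ii) and Theorem~\ref{thm:model}.
\end{proof}

\end{document}
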